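\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
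\DeclareMathOperator{\Capa}{Cap}

\begin{document}

\title{\bf Dirichlet problem for diffusions with jumps\\ of infinite variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We add a jump kernel $J(x,dz)$ of possibly infinite variation to the operator
$\frac12\dv(A\nabla)+b\cdot\nabla$, where $A$ is uniformly elliptic and $A$ and $b$ are bounded and merely measurable. The only hypothesis on $J$ is that $\sup_xJ(x,\{|z|>r\})$ is bounded by the tail of a L\'evy measure. The kernel need not be symmetric, absolutely continuous or regular in $x$.

The L\'evy--It\^o compensation of small jumps fails in this setting. Even for a H\"older continuous $A$ and a stable-like kernel of any index in $(1,2)$, the truncated processes can run off to infinity instantly. We construct a compensator that works for every $A$ and $J$. With it, the truncated processes converge to a strong Feller process that satisfies Nash's H\"older estimate and is uniquely determined by its generator. On every bounded open set that is regular for the Laplacian, the exterior Dirichlet problem has a unique bounded continuous weak solution, given by the exit distribution of this process.
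\end{abstract}

\section{Introduction}

Kakutani's formula \cite{Ka} writes the solution of the classical Dirichlet problem as the expected boundary value at the point where Brownian motion leaves the domain. The formula remains valid for
\[
\cA:=\tfrac12\dv(A(x)\nabla),
\]
where $A$ is a measurable symmetric matrix field on $\R^d$, $d\ge2$, with $\lambda^{-1}I\le A\le\lambda I$. Indeed, $\cA$ generates a strong Feller diffusion by the theorems of De Giorgi and Nash. By Littman, Stampacchia and Weinberger \cite{LSW}, its regular boundary points are those of Brownian motion. Chen and Zhao \cite{CZ} extended this picture to singular lower order terms.

Chen and Peng \cite{CP} recently added jumps. They considered
\[
\cA u(x)+b(x)\cdot\nabla u(x)+\int\big(u(x+z)-u(x)\big)J(x,dz)
\]
with \emph{finite} measures $J(x,\cdot)$, assuming that the total mass and $|b|^2$ are in the Kato class. They built the process by restarting the diffusion after each jump, and used it to solve the exterior Dirichlet problem on bounded regular domains. Their kernel may be non-symmetric and may have atoms, so the sector condition can fail.

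The most familiar jump kernels, beginning with the stable ones, are infinite. In this paper $b$ is bounded and measurable, and $J$ is any Borel kernel from $\R^d$ to $\R^d\setminus\{0\}$ whose tail $\kappa(r):=\sup_xJ(x,\{|z|>r\})$ satisfies
\begin{equation}\label{e:J}
\int_0^1r\,\kappa(r)\,dr<\infty,\qquad\lim_{r\to\infty}\kappa(r)=0 .
\end{equation}
If $J$ does not depend on $x$, this says exactly that $J$ is a L\'evy measure. In general \eqref{e:J} restricts only the lengths of the jumps. For instance, for any $\sigma<2$ and all $j\ge1$, the particle may jump at rate $2^{\sigma j}$ to the nearest point of $2^{-j}\Z^d$.

Jumps of infinite variation cannot be summed and must be compensated. Thus one looks for vector fields $m_\eps$ such that the processes of \cite{CP} generated by
\begin{equation}\label{e:Leps}
\cL_\eps u(x):=\cA u(x)+(b-m_\eps)(x)\cdot\nabla u(x)+\int_{|z|>\eps}\big(u(x+z)-u(x)\big)J(x,dz)
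\end{equation}
converge as $\eps\to0$. The classical choice, that of L\'evy and It\^o, is
\begin{equation}\label{e:LI}
c_\eps(x):=\int_{\eps<|z|\le1}z\,J(x,dz).
\end{equation}
It relies on a second order Taylor expansion, which $\cA$-harmonic functions need not have. The two questions of \cite{CP} therefore take the following form.
\begin{enumerate}
\item[(i)] Can jumps of infinite variation be added to a diffusion with measurable coefficients in divergence form? If so, how should they be compensated?
\item[(ii)] Is the Dirichlet problem for the limiting operator well posed on all bounded open sets that are regular for the Laplacian?
\end{enumerate}

Our results are as follows.
\begin{enumerate}
\item[(a)] Theorem \ref{T:main1} answers (i) for every $A$ and every $J$ satisfying \eqref{e:J}. There are bounded vector fields $m_\eps$, independent of $b$, for which the processes generated by \eqref{e:Leps} converge in law. The limit $X$ is a conservative Feller process with jump kernel $J$. Its transition probabilities are H\"older continuous in total variation, and it is the only process associated with the limiting operator $\cL$. If $J(x,dz)=k(x,z)\nu(dz)$ with $k$ bounded and $\nu$ a L\'evy measure, one may take
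\begin{equation}\label{e:explicit}
m_\eps(x)=\int_{\eps<|z|\le1}z\int_0^1k(x-tz,z)\,dt\,\nu(dz).
\end{equation}

\item[(b)] Theorem \ref{T:main2} answers (ii). If $D$ is bounded and regular for the Laplacian and $\varphi\in C_b(D^c)$, then $\E_x[\varphi(X_{\tau_D})]$ is the unique bounded continuous weak solution of $\cL u=0$ in $D$ with $u=\varphi$ on $D^c$. It is the uniform limit of the solutions for $\cL_\eps$.

\item[(c)] Theorem \ref{T:counter} shows that a new compensator is needed. For each $\sigma\in(1,2)$ there are a H\"older continuous $A$ and a kernel comparable to $|z|^{-d-\sigma}dz$ on the unit ball for which \eqref{e:LI} fails. The truncated processes are not tight, and the solutions of the Dirichlet problem lose their boundary values in the limit.
\end{enumerate}

The field \eqref{e:explicit} is the flux of the jumps that pass \emph{through} $x$, whereas \eqref{e:LI} counts the jumps that \emph{start} at $x$. Subtracting the flux puts the non-local part in divergence form. This does not suffice for general $J$: if a whole ball jumps to one point $y$, the flux is of size $|x-y|^{1-d}$ and is not locally square integrable. We therefore spread out the landing point of each jump $z$ by running an auxiliary process from it for a time of order $|z|^2$. The auxiliary process has to be the one whose own jumps are these spread-out jumps, compensated by their flux. This is a nonlinear fixed point problem. Its solution yields an exact factorization
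\[
\cL=(I-T)\cM+\cB .
\]
Here $\cM$ is a Markov generator in divergence form, $T$ is a positive operator of small norm on $L^\infty$, and $\cB$ is bounded. The atoms of $J$ have no effect on the estimates for $\cM$, and the positivity of $T$ carries the sufficiency of Wiener's criterion from $\cM$ to $\cL$.

Earlier work on diffusions with infinitely many jumps falls mainly into two groups. In the first, the diffusion part is in non-divergence form and \eqref{e:LI} is used; see Komatsu \cite{Ko}, Stroock \cite{St}, the survey \cite{Ba}, and \cite{CHXZ}. In the second, the diffusion part is in divergence form and the jumps are symmetric \cite{CK,Fo} or have a density with a controlled antisymmetric part \cite{Ue}. A study of the Dirichlet problem for infinite symmetric kernels is announced in \cite{CP}. Sun \cite{Su} treated $\Delta+a\Delta^{\sigma/2}$ with lower order terms in Lipschitz domains, and \cite{CW} is a recent work on boundary Harnack principles. As far as we know, no earlier result combines a measurable divergence form part with general non-symmetric jumps of infinite variation.

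Some of our tools have antecedents. Closing each jump into a loop is a continuous version of the cycle decompositions of Mathieu \cite{Ma} and Deuschel and Kumagai \cite{DK}. Perturbation of De Giorgi's estimate in Morrey spaces was used by Auscher \cite{Au}. For multiplicative perturbations of generators see \cite{GL}.

We note three limitations. Unlike \cite{CP}, we take $b$ and the rate of large jumps to be bounded. For general $J$ our compensator depends on $A$ and is not claimed to be the only possible one. Finally, for $J$ rough in $x$ it differs from \eqref{e:LI} even when $A$ is smooth, much as divergence form differs from non-divergence form. Remark \ref{R:classical} lists cases in which the classical operator is recovered.

Section \ref{S:2} constructs the compensator and defines $\cL$. The process is constructed in Section \ref{S:3}, and the Dirichlet problem is solved in Section \ref{S:4}. Section \ref{S:5} contains the counterexample.

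\section{Compensation of small jumps}\label{S:2}

The letter $C$ denotes constants that depend only on $d$ and $\lambda$. We fix $\delta=\delta(d,\lambda)\in(0,1/2)$, subject to finitely many conditions of the form $C\delta\le1$ that appear below. None of the constants $C$ depends on $\delta$. An operator norm without subscript refers to the supremum norm. For $U$ open, set
\[
\cF(U):=C_b(\R^d)\cap W^{1,2}_\loc(U).
\]

\begin{defn}
A signed kernel $K$ is \emph{dominated} by a measure $\bar K$ on $\R^d\setminus\{0\}$ if $K(x,dz)=k(x,z)\bar K(dz)$ with $k$ Borel and $|k|\le1$. For $p=1,2$, let $\|K\|_p$ be the infimum of $\int|z|^p\bar K(dz)$ over all such $\bar K$. If $\|K\|_1<\infty$, the \emph{flux} of $K$ is
\[
m_K(x):=\int z\int_0^1k(x-tz,z)\,dt\,\bar K(dz).
\]
\end{defn}

These norms are complete, because dominating measures can be summed. We have $\|m_K\|_\infty\le\|K\|_1$ and
\begin{equation}\label{e:flux}
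\int m_K\cdot F\,dx=\iint\int_0^1z\cdot F(x+tz)\,dt\,K(x,dz)\,dx,\qquad F\in L^1(\R^d;\R^d),
\end{equation}
so $m_K$ does not depend on $\bar K$. If $\|K\|_2<\infty$, put
\[
\cE_K(u,\psi):=\iint\int_0^1\big(\psi(x+sz)-\psi(x)\big)\,z\cdot\nabla u(x+sz)\,ds\,K(x,dz)\,dx .
\]
Writing the increment of $\psi$ as an integral gives $\cE_K(u,\psi)=\int H_K\nabla u\cdot\nabla\psi\,dx$, where
\[
H_KF(x):=\int\iint_{0<t<s<1}k(x-tz,z)\,\big(z\cdot F(x+(s-t)z)\big)\,z\;dt\,ds\,\bar K(dz).
\]
In particular,
\begin{equation}\label{e:H}
|H_KF(x)|\le\int|z|^2\int_0^1|F(x+sz)|\,ds\,\bar K(dz).
\end{equation}
Write $S_Ku(x):=\int(u(x+z)-u(x))K(x,dz)$. If $\bar K$ is also finite, then \eqref{e:flux} gives
\begin{equation}\label{e:ibp}
-\cE_K(u,\psi)=\int(S_Ku-m_K\cdot\nabla u)\,\psi\,dx .
\end{equation}

Let $\|K\|_2<\infty$ and let $\beta$ be a bounded vector field. We define an operator $\cM=\cM^{K,\beta}$ as follows. For $u\in\cF(U)$ and $\psi\in W^{1,2}$ with compact support in $U$, choose $0<\ell<\dist(\operatorname{supp}\psi,U^c)$. Split $K=K_{\le\ell}+K_{>\ell}$ according to $|z|$, and set
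\begin{equation}\label{e:M}
\langle\cM u,\psi\rangle:=-\frac12\int A\nabla u\cdot\nabla\psi-\cE_{K_{\le\ell}}(u,\psi)+\int\big(S_{K_{>\ell}}u+(\beta-m_{K_{>\ell}})\cdot\nabla u\big)\psi .
\end{equation}
By \eqref{e:ibp}, the choice of $\ell$ does not matter, and $\cM=\cA+S_K+(\beta-m_K)\cdot\nabla$ when $\bar K$ is finite. Equations and inequalities involving $\cM$ are meant in the sense of distributions.

\begin{lemma}\label{L:max}
Let $K\ge0$ and $u\in\cF(U)$.
\begin{enumerate}
\item[\rm(i)] Suppose $\|\beta\|_\infty^2<2\alpha/\lambda$ and $(\alpha-\cM)u\le0$ in $U$. If $u^+$ has compact support in $U$, or if $U=\R^d$ and $u\in W^{1,2}(\R^d)$, then $u\le0$.
\item[\rm(ii)] If $\cM u\in L^\infty_\loc(U)$, then $\cM(u^2)\ge2u\cM u+A\nabla u\cdot\nabla u$ in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u_0=u(x)$ and $u_1=u(x+z)$. By \eqref{e:flux} and the chain rule along segments, the terms containing $K$ in $-\langle\cM u,u^+\rangle$ add up to
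\[
\iint\Big(\tfrac12(u_1^+)^2-\tfrac12(u_0^+)^2-u_0^+(u_1-u_0)\Big)K(x,dz)\,dx ,
\]
which is non-negative by convexity. Hence
\[
\alpha\|u^+\|_{L^2}^2+\tfrac1{2\lambda}\|\nabla u^+\|_{L^2}^2\le\|\beta\|_\infty\|u^+\|_{L^2}\|\nabla u^+\|_{L^2},
\]
and so $u^+=0$. Similarly, the terms containing $K$ in $\langle\cM(u^2),\psi\rangle-\langle\cM u,2u\psi\rangle$ add up to $\iint\psi(x)(u_1-u_0)^2K(x,dz)dx$. The remaining terms add up to $\int\psi A\nabla u\cdot\nabla u$. This proves (ii).
\end{proof}

We use De Giorgi's theorem in the following form. There is $\gamma=\gamma(d,\lambda)\in(0,1/2)$ such that, if $h=\cA h$ in a ball $B_R$ with $R\le1$, then for concentric balls with $\rho\le R$,
\begin{equation}\label{e:DG}
\int_{B_\rho}(h^2+|\nabla h|^2)\le C(\rho/R)^{d-2+4\gamma}\int_{B_R}(h^2+|\nabla h|^2).
\end{equation}
This follows from local boundedness and the oscillation estimate \cite[Chapter 8]{GT}, together with the Caccioppoli and Poincar\'e inequalities. Let $M$ be the Morrey space of scalar or vector functions with norm
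\[
\|F\|_M:=\sup_{x\in\R^d,\ 0<\rho\le1}\rho^{1-\gamma-d/2}\|F\|_{L^2(B(x,\rho))},
\]
and let $W:=\{u:(u,\nabla u)\in M\}$. Morrey's lemma shows that elements of $W$ are bounded and $\gamma$-H\"older continuous. Fix an integer $N=N(d,\lambda)\ge d/(1-\gamma)$. Then $L^N$ and $L^\infty$ embed in $M$.

For $i\in\Z^d$ let $Q_i:=i+[0,1)^d$. For an operator $P$ and $p=1,2$, put
\[
[P]_p:=\sum_{n\in\Z^d}(1+|n|)^p\sup_i\|1_{Q_i}P1_{Q_{i+n}}\|_{M\to M}.
\]
These norms are submultiplicative. When one of them is finite, we extend $P$ from compactly supported functions to $M$ by summing its blocks.

For $(f,F)\in L^2(\R^d;\R^{1+d})$, let $\cR^0(f,F):=(u,\nabla u)$, where $u\in W^{1,2}(\R^d)$ solves $u-\cA u=f-\dv F$. The operator $\cR^0$ is bounded and self-adjoint on $L^2$.

\begin{lemma}\label{L:Morrey}
We have $[\cR^0]_2\le C$. For $(f,F)\in M$, the equation $u-\cA u=f-\dv F$ has exactly one solution in $W$, and $(u,\nabla u)=\cR^0(f,F)$.
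\end{lemma}

\begin{proof}
Let $(f,F)$ be supported in $Q_j$ with $\|(f,F)\|_M\le1$, and let $V=(u,\nabla u)$. Test the equation with $e^{2\phi}u$, where $\phi=c\,(\dist(\cdot,Q_j)\wedge n)$ and $c=c(\lambda)$ is small. Letting $n\to\infty$, we get $\|V\|_{L^2(B(x,1))}\le Ce^{-c|x-j|}$.

For $R\le1$, let $h$ solve $h=\cA h$ in $B_R=B(x,R)$ with $u-h\in W^{1,2}_0(B_R)$. Then $\|u-h\|_{W^{1,2}(B_R)}\le C\|(f,F)\|_{L^2(B_R)}$. By \eqref{e:DG},
\[
\int_{B_\rho}|V|^2\le C(\rho/R)^{d-2+4\gamma}\int_{B_R}|V|^2+CR^{d-2+2\gamma}1_{\{\dist(x,Q_j)\le1\}} .
\]
Campanato's iteration lemma \cite[Chapter III, Lemma 2.1]{Gi} now gives
\[
\int_{B_\rho}|V|^2\le Ce^{-2c|x-j|}\rho^{d-2+2\gamma}.
\]
So the blocks of $\cR^0$ decay exponentially. For uniqueness, test the homogeneous equation with $e^{-2c|x|}u$.
\end{proof}

Call $(K,\beta)$ \emph{$r$-admissible} if $\|K\|_2+r\|\beta\|_\infty\le\delta$. For two such pairs set
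\[
\Delta_p:=r^{2-p}\|K-K'\|_p+r\|\beta-\beta'\|_\infty,\qquad p=1,2 .
\]

\begin{prop}\label{P:res}
Let $(K,\beta)$ and $(K',\beta')$ be $r$-admissible, and let $\alpha=r^{-2}$.
\begin{enumerate}
\item[\rm(i)] For $f\in L^\infty$, the equation $(\alpha-\cM)u=f$ has a unique solution $u=R_\alpha f$ in $W$. The operator $R_\alpha$ is given by an absolutely continuous signed kernel, $\alpha R_\alpha1=1$, and
\begin{gather}
\int(r+|y-x|)^2\,\alpha|R_\alpha|(x,dy)\le Cr^2,\label{e:mom}\\
\alpha|R_\alpha f(x)-R_\alpha f(y)|\le C(|x-y|/r)^\gamma\|f\|_\infty .\label{e:hol}
\end{gather}
\item[\rm(ii)] Let $\Pi_r=\Pi_r^{K,\beta}:=(\alpha R_\alpha)^N$. There is a function $0\le h\le Cr^{-d}$ with $\int(r+|w|)^2h(w)dw\le Cr^2$ such that
\begin{equation}\label{e:dom}
|\Pi_r|(x+z,\,x+dw)\le h(w)\,dw\qquad\text{for all }x\in\R^d,\ |z|\le r .
\end{equation}
\item[\rm(iii)] We have $\|\alpha R_\alpha-\alpha R'_\alpha\|\le C\Delta_2$. For $p=1,2$, the kernel $\Pi_r-\Pi'_r$ satisfies \eqref{e:dom} with a function $h\le C\Delta_pr^{-d}$ such that $\int(r+|w|)^ph(w)dw\le C\Delta_pr^p$.
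\item[\rm(iv)] If $K\ge0$, then $R_\alpha\ge0$, and $\Pi_r(x,dy)\ge C^{-1}r^{-d}dy$ on $B(x,r)$.
\end{enumerate}
\end{prop}

\begin{proof}
The dilation $x\mapsto x/r$ preserves $W$ and turns $r^2\cM$ into an operator of the same form with the same $\lambda$. It multiplies $\|K\|_p$ by $r^{2-p}$ and $\|\beta\|_\infty$ by $r$. So we may take $r=1$.

By \eqref{e:M} with $\ell=1$, we have $\cM u=\cA u+g-\dv G$, where $(g,G)=\cP(u,\nabla u)$ and
\[
\cP(u,U):=\big(S_{K_{>1}}u+(\beta-m_{K_{>1}})\cdot U,\ -H_{K_{\le1}}U\big).
\]
The operator $\cP$ is linear in $(K,\beta)$. By \eqref{e:H}, for each $p=1,2$ there is a measure $\pi$ with
\[
|\cP V(x)|\le\int|V(x+z)|\,\pi(dz),\qquad\int(1+|z|)^p\pi(dz)\le C(\|K\|_p+\|\beta\|_\infty).
\]
The $L^2$-adjoint $\cP^*$ obeys the same bound with $\pi$ reflected. Since the norm of $M$ is translation invariant,
\[
[\cP]_p+[\cP^*]_p+\|\cP\|_{L^2\to L^2}\le C(\|K\|_p+\|\beta\|_\infty).
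\]
For small $\delta$, the series
\[
\cR=\sum_{l\ge0}(\cR^0\cP)^l\cR^0,\qquad\cR^*=\sum_{l\ge0}(\cR^0\cP^*)^l\cR^0
\]
therefore converge both on $L^2$ and in $[\,\cdot\,]_2$. From $\cR-\cR'=\cR(\cP-\cP')\cR'$ we get
\begin{equation}\label{e:blocks}
[\cR]_2+[\cR^*]_2\le C,\qquad[\cR-\cR']_p+[(\cR-\cR')^*]_p\le C\Delta_p .
\end{equation}
By Lemma \ref{L:Morrey}, a function $u\in W$ solves $u-\cM u=f$ if and only if $(u,\nabla u)=\cR(f,0)$. This defines $R=R_1$, and $R1=1$ by uniqueness. By \eqref{e:blocks} and Morrey's lemma,
\[
\|1_{Q_i}R1_{Q_{i+n}}\|_{L^N\to L^\infty}\le a_n\qquad\text{with}\qquad\sum_n(1+|n|)^2a_n\le C,
\]
and \eqref{e:hol} holds. This proves (i).

The adjoint $R^*$ satisfies the same block bound. By duality, so does $R$ as a map from $L^1$ to $L^{N/(N-1)}$. By the Riesz--Thorin theorem, so does $R$ as a map from $L^{N/l}$ to $L^{N/(l-1)}$, for $l=1,\dots,N$. Composing these $N$ bounds gives
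\[
\|1_{Q_i}R^N1_{Q_{i+n}}\|_{L^1\to L^\infty}\le a'_n,\qquad\sum_n(1+|n|)^2a'_n\le C .
\]
Since $R^Nf$ is continuous, the resulting bound for the density holds at every starting point. Thus (ii) holds with $h(w)=\max\{a'_n:|n-w|\le1+\sqrt d\}$. The same argument, applied to
\[
R^N-(R')^N=\sum_{l=0}^{N-1}R^l(R-R')(R')^{N-1-l}
\]
and using the second half of \eqref{e:blocks}, proves (iii).

If $f\le0$ is bounded with compact support, then $Rf\in W^{1,2}(\R^d)$. So Lemma \ref{L:max}(i) gives $Rf\le0$ when $K\ge0$. Finally, Aronson's Gaussian lower bound \cite{Ar} shows that $\Pi_1^{0,0}(x,dy)\ge C^{-1}dy$ on $B(x,1)$. By (iii), the density of $\Pi_1-\Pi_1^{0,0}$ is at most $C\delta$ in absolute value. This proves (iv).
\end{proof}

We now return to the kernel $J$. Fix a decomposition $J=J_1+J_2$ into non-negative kernels, where $J_1$ is dominated by a L\'evy measure $\nu$. The choice $J_1=0$, $\nu=0$ is always available. Put $r_j:=2^{-j}$ and $\kappa_j:=\kappa(r_{j+1})$. For $\eps\ge0$, let $J_{2,j}^\eps$ be the restriction of $J_2$ to $\{\eps\vee r_{j+1}<|z|\le r_j\}$. For an $r_j$-admissible pair $(K,\beta)$, define the spread-out kernel
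\[
\Phi_j^\eps(K,\beta)(x,dw):=\int J_{2,j}^\eps(x,dz)\,\Pi^{K,\beta}_{r_j}(x+z,\,x+dw).
\]
It is non-negative if $K\ge0$. By Proposition \ref{P:res} it is dominated, even though $J_2$ need not be. More precisely, there is $C_0=C_0(d,\lambda)\ge N$ such that, for $p=1,2$ and with $r=r_j$ in $\Delta_p$,
\begin{equation}\label{e:Phi}
\begin{split}
\|\Phi_j^\eps(K,\beta)\|_p&\le C_0\kappa_jr_j^p,\\
\|\Phi_j^\eps(K,\beta)-\Phi_j^\eps(K',\beta')\|_p&\le C_0\kappa_jr_j^p\,(\Delta_p\wedge\Delta_2).
\end{split}
\end{equation}
By \eqref{e:J}, we can fix $j_0\ge0$ so large that
\begin{equation}\label{e:Lambda}
\Lambda:=\int_{|z|\le r_{j_0}}|z|^2\nu(dz)+\sum_{j\ge j_0}\kappa_jr_j^2\le\frac{\delta}{16\,C_0}.
\end{equation}
Let $J_1^\eps$ be the restriction of $J_1$ to $\{\eps<|z|\le r_{j_0}\}$.

It is useful to let the drift in \eqref{e:Leps} vary with $\eps$. From now on $b$ is replaced there by $b_\eps$, where $\sup_\eps\|b_\eps\|_\infty<\infty$ and $b_\eps\to b_0:=b$ in $L^\infty$.

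\begin{prop}\label{P:fix}
There are vector fields $m_\eps$, $0<\eps<r_{j_0}$, not depending on the drift, such that
\begin{equation}\label{e:msize}
\|m_\eps\|_\infty\le\int_{\eps<|z|\le1}|z|\,\nu(dz)+C\int_{\eps/4}^1\kappa(r)\,dr
\end{equation}
and the following holds. Choose $j_1\ge j_0$ with $r_{j_1}\sup_\eps\|b_\eps\|_\infty\le\delta/4$. Then for $0\le\eps<r_{j_1}$ there are $r_{j_1}$-admissible pairs $(K_\eps,\beta_\eps)$ with $K_\eps\ge0$ and
\begin{gather}
K_\eps=J_1^\eps+\sum_{j\ge j_1}\Phi_j^\eps(K_\eps,\beta_\eps),\label{e:fix}\\
\beta_\eps-m_{K_\eps}=b_\eps-m_\eps\quad\text{for }\eps>0,\label{e:drift}\\
\lim_{\eps\to0}\big(\|K_\eps-K_0\|_2+\|\beta_\eps-\beta_0\|_\infty\big)=0.\label{e:conv}
\end{gather}
\end{prop}

\begin{proof}
\emph{Step 1: the compensator.} By \eqref{e:Phi} and \eqref{e:Lambda}, the map
\[
\Gamma_\eps(K):=J_1^\eps+\sum_{j\ge j_0}\Phi_j^\eps(K,0)
\]
sends $\{K\ge0:\|K\|_2\le\delta/4\}$ into itself and has Lipschitz constant at most $1/2$. Let $\hat K_\eps$ be its fixed point. Since $\Phi_j^\eps=\Phi_j^0$ for $\eps\le r_{j+1}$,
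\[
\|\hat K_\eps-\hat K_0\|_2\le2\|\Gamma_\eps(\hat K_0)-\Gamma_0(\hat K_0)\|_2\to0 .
\]
For $\eps>0$, only the terms with $r_j>\eps$ are present. Hence $\hat K_\eps$ is dominated by a finite measure, and $m_\eps:=m_{\hat K_\eps}$ satisfies \eqref{e:msize}.

\emph{Step 2: the drift.} We look for $K_\eps=\hat K_\eps+E$ and $\beta_\eps=b_\eps+m_E$, with $E$ in
\[
\mathcal S:=\{E:\ \|E\|_2\le\delta/4,\ \ r_{j_1}\|E\|_1\le\delta/4\}.
\]
Every such pair is $r_{j_1}$-admissible and satisfies \eqref{e:drift}. Equation \eqref{e:fix} becomes $E=\Psi_\eps(E)$, where
\[
\Psi_\eps(E):=\sum_{j\ge j_1}\Big(\Phi_j^\eps(\hat K_\eps+E,\,b_\eps+m_E)-\Phi_j^\eps(\hat K_\eps,0)\Big)-\sum_{j_0\le j<j_1}\Phi_j^\eps(\hat K_\eps,0).
\]
By \eqref{e:Phi}, the $j$th term of the first sum has $\|\cdot\|_2$-norm at most $2C_0\kappa_jr_j^2$. Its $\|\cdot\|_1$-norm is at most $C_0\kappa_jr_j^2(2\|E\|_1+\|b_\eps\|_\infty)$. Thus
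\[
\|\Psi_\eps(E)\|_2\le2C_0\Lambda,\qquad r_{j_1}\|\Psi_\eps(E)\|_1\le C_0\Lambda\delta+C_0\Lambda ,
\]
so $\Psi_\eps$ maps $\mathcal S$ into itself. In the same way, its Lipschitz constant for the norm $\|\cdot\|_1+\|\cdot\|_2$ is at most $3C_0\Lambda\le1/2$. Let $E_\eps$ be its fixed point. The closed set $\{E\in\mathcal S:\hat K_\eps+E\ge0\}$ contains $0$ and is invariant, so $K_\eps\ge0$.

By \eqref{e:Phi} with $\Delta_2$, each term of $\Psi_\eps(E_0)$ converges in both norms to the corresponding term of $\Psi_0(E_0)$. The bounds above are summable in $j$, so $\Psi_\eps(E_0)\to\Psi_0(E_0)$. Therefore $E_\eps\to E_0$ in both norms, which gives \eqref{e:conv}.
\end{proof}

For $0\le\eps<r_{j_1}$, write $\cM_\eps:=\cM^{K_\eps,\beta_\eps}$ and $\Pi_j^\eps:=\Pi_{r_j}^{K_\eps,\beta_\eps}$. Set
\begin{equation}\label{e:T}
\cT_\eps u(x):=\sum_{j\ge j_1}\int(\Pi_j^\eps u-u)(x+z)\,J_{2,j}^\eps(x,dz).
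\end{equation}
Let $\cB:=S_{J'}$, where $J':=1_{\{|z|>r_{j_0}\}}J_1+1_{\{|z|>r_{j_1}\}}J_2$. Then $\|\cB\|\le2\kappa(r_{j_1})$.

Let $\eps>0$. Since $\Pi_j^\eps1=1$, equation \eqref{e:fix} shows that $S_{K_\eps}-\cT_\eps+\cB$ is the integral term in \eqref{e:Leps}. Together with \eqref{e:drift}, this gives
\begin{equation}\label{e:L}
\cL_\eps u=\cM_\eps u-\cT_\eps u+\cB u .
\end{equation}
The right-hand side still makes sense for $\eps=0$, and we use it to define $\cL=\cL_0$.

\begin{defn}\label{D:weak}
Let $0\le\eps<r_{j_1}$, let $U$ be open, and let $f\in L^\infty_\loc(U)$. A function $u\in\cF(U)$ is a \emph{weak solution} of $\cL_\eps u=f$ in $U$ if the following two conditions hold.
\begin{enumerate}
\item[(i)] The series \eqref{e:T}, with absolute values inside the integrals, is locally bounded on $U$.
\item[(ii)] The right-hand side of \eqref{e:L} equals $f$ as a distribution on $U$.
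\end{enumerate}
\end{defn}

Condition (i) is the usual requirement that the compensated integral converge. It holds automatically if $J_2=0$. It also holds if $\eps>0$, and then we have the notion of solution used in \cite{CP}.

Under (i), $\cL u$ is a compensated principal value. Indeed, put $K^{(\eps)}:=J_1^\eps+\sum_{j\ge j_1}\Phi_j^\eps(K_0,\beta_0)$. Then $\|K^{(\eps)}-K_0\|_2\to0$, and the computation leading to \eqref{e:L} gives, as distributions on $U$,
\[
\cL u=\cA u+\lim_{\eps\to0}\Big((\beta_0-m_{K^{(\eps)}})\cdot\nabla u+\int_{|z|>\eps}\big(u(\cdot+z)-u\big)J(\cdot,dz)\Big).
\]

\section{Diffusion with compensated jumps}\label{S:3}

The statements of this section and the next hold for every $\eps\in[0,r_{j_1})$, and we often omit the index $\eps$. Constants $C'$ may depend on the data but not on $\eps$. We write $\alpha_j:=r_j^{-2}$, denote the resolvent of $\cM$ by $R_\alpha$ for $\alpha\ge\alpha_{j_1}$, and set
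\[
\cD(U):=\{u\in\cF(U):\cM u\in L^\infty_\loc(U)\},\qquad\cD:=\{u\in W:\cM u\in L^\infty\}=R_\alpha(L^\infty).
\]

\begin{lemma}\label{L:local}
Let $\alpha\ge\alpha_{j_1}$, $H\ge0$, $B=B(x,\ell)$ and $u\in\cF(B)$.
\begin{enumerate}
\item[\rm(i)] If $(\alpha-\cM)u\le H$ in $B$, then $\alpha u(x)\le H+C\ell^{-2}\|u\|_\infty$.
\item[\rm(ii)] If $|\cM u|\le H$ in $B$, then $|\cM(\alpha R_\alpha u)(x)|\le H+C\ell^{-2}\|u\|_\infty$. Moreover, for $j\ge j_1$ and $|z|\le r_j$,
\begin{equation}\label{e:second}
|\Pi_ju-u|(x+z)\le Nr_j^2\big(H+C\ell^{-2}\|u\|_\infty\big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $\alpha\ell^2$ is large. Let $\chi:=\alpha R_\alpha1_{B(x,\ell/4)^c}$, so that $(\alpha-\cM)\chi\ge0$. By \eqref{e:mom} and Chebyshev's inequality, $\chi(x)\le C/(\alpha\ell^2)$, and $\chi\ge1/2$ outside $B(x,\ell/2)$. Now apply Lemma \ref{L:max}(i) to $u-H/\alpha-2\|u\|_\infty\chi$.

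(ii) For $v=\alpha R_\alpha u$, we have $\cM v=\alpha(v-u)$ and $(\alpha-\cM)(v-u)=\cM u$. The first claim follows from (i) applied to $\pm(v-u)$.

Inequality \eqref{e:second} is trivial if $r_j>\ell/2$. Otherwise put $v_i=(\alpha_jR_{\alpha_j})^iu$. Apply the first claim $N$ times, starting from $B(x+z,\ell/2)$ and reducing the radius by $\ell/(2N)$ each time. This gives $\alpha_j|v_i-v_{i-1}|(x+z)\le H+C\ell^{-2}\|u\|_\infty$ for $1\le i\le N$. Sum over $i$.
\end{proof}

Inequality \eqref{e:second} is our substitute for Taylor's formula. It shows that every $u\in\cD(U)$ satisfies Definition \ref{D:weak}(i). Conversely, a weak solution belongs to $\cD(U)$ by \eqref{e:L}. Thus the weak solutions of $\cL u=f$ are exactly the $u\in\cD(U)$ with $\cL u=f$ a.e.\ in $U$.

\begin{lemma}\label{L:stab}
\begin{enumerate}
\item[\rm(i)] If $u\in\cD(U)$, $R\le1$ and $\overline{B(x_0,R)}\subset U$, then
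\[
\|\cM u\|_{L^\infty(B(x_0,R/2))}\le C\|\cL u\|_{L^\infty(B(x_0,R))}+C'R^{-2}\|u\|_\infty .
\]
\item[\rm(ii)] Suppose that either $\eps_n\equiv\eps$ or $\eps_n\to\eps=0$. Let $u_n\in\cF(U)$ converge boundedly and pointwise on $\R^d$ to $u\in C_b(\R^d)$, and let $\cM_{\eps_n}u_n$ be bounded in $L^\infty_\loc(U)$. Then $u\in\cF(U)$, $\cM_\eps u\in L^\infty_\loc(U)$, and $\cL_{\eps_n}u_n\to\cL_\eps u$ weakly-$*$ in $L^\infty(V)$ for every $V\Subset U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\rho(x)=R-|x-x_0|$, and let $\Theta<\infty$ be the essential supremum of $\rho^2|\cM u|$ on $B(x_0,R)$. By \eqref{e:second} with $\ell=\rho(x)/2$, we have $\rho^2|\cT u|\le4N\Lambda\Theta+C\|u\|_\infty$. Since $\cM u=\cL u+\cT u-\cB u$ and $4N\Lambda\le1/2$, the term containing $\Theta$ can be absorbed.

(ii) Consider concentric balls $B_s\subset B_t\subset B_R\Subset U$ with $R\le1$, and let $\ell=(t-s)/2$. Take a cutoff function $\chi$ that equals $1$ on $B_s$, vanishes outside $B_{s+\ell}$ and satisfies $|\nabla\chi|\le1/\ell$. Use $\psi=\chi u_n$ in \eqref{e:M}. We have \eqref{e:H} and the bounds $\|S_{K_{>\ell}}\|\le2\delta\ell^{-2}$ and $\|m_{K_{>\ell}}\|_\infty\le\delta/\ell$. For small $\delta$, these and Young's inequality give
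\[
\int_{B_s}|\nabla u_n|^2\le\frac12\int_{B_t}|\nabla u_n|^2+\frac{c}{(t-s)^2},
\]
with $c$ independent of $n$, $s$ and $t$. By \cite[Chapter V, Lemma 3.1]{Gi}, the sequence $u_n$ is bounded in $W^{1,2}(B_{R/2})$. Hence $u_n\to u$ weakly in $W^{1,2}_\loc(U)$. By \eqref{e:M} and \eqref{e:conv}, $\cM_{\eps_n}u_n\to\cM_\eps u$ as distributions, and therefore weakly-$*$ on $V$.

By Proposition \ref{P:res}(iii), each term of the series for $\cT_{\eps_n}u_n$ converges pointwise. By \eqref{e:second}, the $j$th term is $O(\kappa_jr_j^2)$ on $V$, uniformly in $n$. So $\cT_{\eps_n}u_n\to\cT_\eps u$ boundedly and pointwise on $V$. The same is true of $\cB u_n\to\cB u$.
\end{proof}

We can now state our first main theorem. We write $\tau_V:=\inf\{t\ge0:X_t\notin V\}$, and $C_\infty$ for the space of continuous functions on $\R^d$ that vanish at infinity.

\begin{thm}\label{T:main1}
Assume \eqref{e:J}, and let $m_\eps$ be as in Proposition \ref{P:fix}. For each $0\le\eps<r_{j_1}$ there is a conservative Feller process $X^\eps$, with semigroup $P_t^\eps$ and resolvent $G_\alpha^\eps$, that has the following properties.
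\begin{enumerate}
\item[\rm(i)] For $\alpha>0$ and bounded Borel $f$, the function $G_\alpha^\eps f$ is the unique weak solution of $(\alpha-\cL_\eps)u=f$ in $\R^d$. Any Hunt process whose resolvent gives weak solutions of these equations for all large $\alpha$ has the law of $X^\eps$.
\item[\rm(ii)] For every starting point, $X^\eps$ converges in law to $X:=X^0$ in the Skorokhod space as $\eps\to0$.
\item[\rm(iii)] For $0<t\le1$ and bounded Borel $f$,
\begin{equation}\label{e:Nash}
|P^\eps_tf(x)-P^\eps_tf(y)|\le C'\big(|x-y|/\sqrt t\,\big)^\gamma\|f\|_\infty .
\end{equation}
\item[\rm(iv)] Let $V\Subset U$ be open sets. Then $\sup_x\E_x\tau_V<\infty$. For $u\in\cD(U)$, $x\in V$, $\alpha\ge0$ and every stopping time $\tau\le\tau_V$,
\begin{equation}\label{e:Dynkin}
u(x)=\E_x\big[e^{-\alpha\tau}u(X^\eps_\tau)\big]+\E_x\int_0^\tau e^{-\alpha t}(\alpha u-\cL_\eps u)(X^\eps_t)\,dt .
\end{equation}
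\item[\rm(v)] The jump kernel of $X$ is $J$, in the following sense. If $V$ is bounded and open, $x\in V$, and $f\in C_b(\R^d)$ vanishes near $\overline V$, then
\[
\E_xf(X_{t\wedge\tau_V})=\E_x\int_0^{t\wedge\tau_V}\!\!\int f(X_s+z)\,J(X_s,dz)\,ds .
\]
\end{enumerate}
\end{thm}

By (i), for $\eps>0$ the process $X^\eps$ is the one constructed in \cite{CP}.

\begin{proof}
\emph{Step 1: factorization.} For $u\in\cD$, we have $\alpha R_\alpha u-u=R_\alpha\cM u$. Hence
\begin{equation}\label{e:tele}
\Pi_ju-u=r_j^2\sum_{i=1}^N(\alpha_jR_{\alpha_j})^i\cM u .
\end{equation}
It follows that
\begin{equation}\label{e:factor}
\cL u=(I-T)\cM u+\cB u\qquad\text{for }u\in\cD,
\end{equation}
where
\[
Tg(x):=\sum_{j\ge j_1}r_j^2\sum_{i=1}^N\int(\alpha_jR_{\alpha_j})^ig(x+z)\,J^\eps_{2,j}(x,dz).
\]
The operator $T$ is well defined on $L^\infty$ despite the atoms of $J_2$, because $R_\alpha g$ is continuous. It is positive, and $\|T\|\le N\Lambda\le\delta/16$. By \eqref{e:factor},
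\[
(\alpha-\cL)R_\alpha=I+Z_\alpha,\qquad Z_\alpha:=T(\alpha R_\alpha-I)-\cB R_\alpha .
\]
Choose $\alpha_*\ge\alpha_{j_1}$, independent of $\eps$, such that $\|Z_\alpha\|\le\delta$ for $\alpha\ge\alpha_*$. For these $\alpha$, the map $\alpha-\cL:\cD\to L^\infty$ is a bijection with inverse
\[
G_\alpha:=R_\alpha\sum_{l\ge0}(-Z_\alpha)^l .
\]
The series shows that $G_\alpha$ is given by an absolutely continuous kernel. Also $\alpha G_\alpha1=1$. Let $R_\alpha^{\cA}$ be the resolvent of $\cA$. Proposition \ref{P:res}(iii) gives
\begin{equation}\label{e:close}
\|\alpha G_\alpha-\alpha R_\alpha^{\cA}\|\le C\delta,\qquad\alpha\ge\alpha_* .
\end{equation}
Together with \eqref{e:conv}, it also gives $R_\alpha^\eps\to R_\alpha^0$ and $T_\eps\to T_0$ in norm. Therefore
\begin{equation}\label{e:Gconv}
\lim_{\eps\to0}\|G_\alpha^\eps-G_\alpha^0\|=0 .
\end{equation}

\emph{Step 2: the process.} Let $\eps>0$, $f\ge0$ and $u=G_\alpha^\eps f$. For $q\ge\kappa(\eps)$, formula \eqref{e:Leps} gives
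\[
\big(\alpha+q-\cA-(b_\eps-m_\eps)\cdot\nabla\big)u\ge q\inf u .
\]
For large $q$, Proposition \ref{P:res}(iv) applies to the pair $(0,b_\eps-m_\eps)$ and yields $(\alpha+q)\inf u\ge q\inf u$. Thus $G_\alpha^\eps\ge0$. By \eqref{e:Gconv}, this holds for $\eps=0$ too.

The operators $R_\alpha$, $T$ and $\cB$ preserve bounded functions that vanish at infinity; for $\cB$ we use \eqref{e:J}. So $G_\alpha$ preserves $C_\infty$. By \eqref{e:mom}, $\cD\cap C_\infty$ is dense in $C_\infty$. On this subspace, $\|\alpha G_\alpha u-u\|_\infty\le\|\cL u\|_\infty/\alpha$. The Hille--Yosida theorem now provides a Feller process with resolvent kernel $G_\alpha$. It is conservative because $\alpha G_\alpha1=1$.

By the resolvent equation, $G_\alpha f\in\cD$ and $(\alpha-\cL)G_\alpha f=f$ for every $\alpha>0$. Assertion (ii) follows from \eqref{e:Gconv} and the convergence theorem for Feller processes \cite[Theorem 19.25]{Kal}.

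\emph{Step 3: proof of (iii).} The Gaussian bounds for complex time \cite[Section 3.4]{Da} show that $\|\zeta(\zeta-\cA)^{-1}\|\le C$ on $C_\infty$ whenever $\operatorname{Re}\zeta\ge0$ and $\zeta\ne0$. Let $|\omega|=1$, $\operatorname{Re}\omega\ge0$ and $\alpha\ge\alpha_*$. The operator $I+(\omega-1)\alpha R_\alpha^{\cA}$ has the inverse $(\alpha-\cA)(\omega\alpha-\cA)^{-1}$, whose norm is at most $C$. By \eqref{e:close}, for small $\delta$ the operator
\[
(\omega\alpha-\cL)^{-1}=G_\alpha\big(I+(\omega-1)\alpha G_\alpha\big)^{-1}
\]
exists and has norm at most $C/\alpha$. Hence $P_t$ is analytic on $C_\infty$, and $\|\cL P_tf\|_\infty\le C't^{-1}\|f\|_\infty$ for $t\le1$; see \cite[Section 2.1]{Lu}.

Write $P_tf=G_\alpha(\alpha-\cL)P_tf$ with $\alpha=\alpha_*/t$ and apply \eqref{e:hol}. This proves \eqref{e:Nash} for $f\in C_\infty$. It is a bound in total variation, so it extends to bounded Borel $f$.

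\emph{Step 4: proof of (iv), (i) and (v).} By \eqref{e:close} and Aronson's lower bound, for small $\delta$,
\[
\inf_x\ \alpha_*G_{\alpha_*}\big(x,\{y:y_1>x_1+\alpha_*^{-1/2}\}\big)>0 .
\]
Observe the process at the arrival times of an independent Poisson process of rate $\alpha_*$. The resulting chain leaves $V$ within a fixed number of steps with probability bounded below. So $\sup_x\E_x\tau_V<\infty$.

For $u\in\cD$, formula \eqref{e:Dynkin} follows from $u=G_\alpha(\alpha u-\cL u)$ and the strong Markov property; for $\alpha=0$, take a limit. For $u\in\cD(U)$, apply this to $u_n=nR_nu\in\cD$. By \eqref{e:mom}, $u_n\to u$ boundedly and pointwise. By Lemmas \ref{L:local}(ii) and \ref{L:stab}(ii), $\cL u_n\to\cL u$ weakly-$*$ on $V$. The expected occupation measure up to time $\tau$ is finite, absolutely continuous and carried by $V$. So we can pass to the limit, and (iv) is proved.

Take $V=B(0,n)$ and $\tau=\tau_V$ in \eqref{e:Dynkin}, and let $n\to\infty$. This shows that every weak solution of $(\alpha-\cL)u=f$ in $\R^d$ equals $G_\alpha f$. The resolvent determines the law of a Hunt process, so (i) follows.

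Finally, suppose $f\in C_b(\R^d)$ vanishes on an open set $U$. Then $\cM_0f=\int f(\cdot+w)K_0(\cdot,dw)$ on $U$, so $f\in\cD(U)$. By \eqref{e:fix} and \eqref{e:L}, $\cL f=\int f(\cdot+z)J(\cdot,dz)$ on $U$. Thus (v) is a case of (iv).
\end{proof}

\begin{rem}\label{R:classical}
Suppose $J(x,dz)=k(x,z)\nu(dz)$ with $k$ bounded, and take $J_2=0$. Then $m_\eps=m_{J_1^\eps}$. This differs from \eqref{e:explicit} by a fixed bounded field, which can be absorbed in $b$. In each of the following cases our theorems apply to the classical operator.
\begin{enumerate}
\item[(a)] The function $k$ does not depend on $x$. Then \eqref{e:explicit} equals \eqref{e:LI}, and $\nu$ may be any L\'evy measure.
\item[(b)] For some $\theta\in(0,1]$, the function $k$ is $\theta$-H\"older in $x$ uniformly in $z$, and $\int_{|z|\le1}|z|^{1+\theta}\nu(dz)<\infty$. Then the difference between \eqref{e:explicit} and \eqref{e:LI} converges uniformly and can be absorbed in $b_\eps$.
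\item[(c)] The measure $J(x,dz)dx$ is invariant under $(x,z)\mapsto(x+z,-z)$. Then $m_\eps=0$ by \eqref{e:flux}, and the jump part is the usual principal value.
\end{enumerate}
\end{rem}

\section{Dirichlet problem and its probabilistic solution}\label{S:4}

We begin with two estimates that are uniform in $\eps$.

\begin{lemma}\label{L:exit}
For $x\in\R^d$ and $t,\ell\in(0,1]$, we have $\PP_x(\tau_{B(x,\ell)}\le t)\le C'\sqrt t/\ell$.
\end{lemma}

\begin{proof}
Let $\chi(y)=1\wedge(|y-x|/\ell)$, $\alpha=\alpha_*/t$ and $v=\alpha R_\alpha\chi$. By \eqref{e:mom}, $\|v-\chi\|_\infty\le C\sqrt t/\ell$. Since $\cM v=\alpha(v-\chi)$, formula \eqref{e:factor} gives $\|\cL v\|_\infty\le C'/(\ell\sqrt t)$. Put $\tau=t\wedge\tau_{B(x,\ell)}$. By \eqref{e:Dynkin}, the probability in question is at most
\[
\E_x\chi(X_\tau)\le2\|v-\chi\|_\infty+t\|\cL v\|_\infty\le C'\sqrt t/\ell.\qedhere
\]
\end{proof}

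For a compact subset $F$ of a ball $B$, let $\Capa(F,B)$ be the infimum of $\int|\nabla\psi|^2$ over all $\psi\in W_0^{1,2}(B)$ with $\psi\ge1$ near $F$. We use Wiener's criterion in its condenser form (see, for example, \cite{KM}). It says that $\xi\in\partial D$ is regular for the Laplacian if and only if
\begin{equation}\label{e:Wiener}
\sum_j\omega_j=\infty,\qquad\omega_j:=r_j^{2-d}\Capa\big(D^c\cap\overline{B(\xi,r_j/4)},\,B(\xi,2r_j)\big).
\end{equation}
An open set is \emph{regular} if all its boundary points are.

\begin{lemma}\label{L:bdry}
Let $D$ be a bounded open set, and let $\xi\in\partial D$ be regular for the Laplacian. Then
\[
\lim_{D\ni x\to\xi}\ \sup_{0\le\eps<r_{j_1}}\E^\eps_x\big[1-e^{-\tau_D}\big]=0 .
\]
\end{lemma}

\begin{proof}
Suppose $x\in D$ and $\E_x[1-e^{-\tau_D}]>\eta>0$. We shall bound $|x-\xi|$ from below, independently of $\eps$.

By quasi-left continuity, the hitting times of shrinking open neighborhoods of $D^c$ increase to $\tau_D$. So there is an open set $O\supset D^c$, with hitting time $\sigma_O$, such that $v(y):=\E_y[1-e^{-\sigma_O}]$ satisfies $v(x)\ge\eta$. Note that $v=0$ on $O$.

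\emph{Passage from $\cL$ to $\cM$.} The function $w=1-v$ is $1$-excessive. Hence $w_n:=nG_{n+1}w\in\cD$ increases to $w$, and $(1-\cL)w_n=n(w-w_n)\ge0$. By \eqref{e:factor}, $(I-T)\cM w_n\le1+\|\cB\|$. The operator $(I-T)^{-1}$ is positive and has norm at most $2$. So the functions $v_n:=1-w_n$ satisfy
\begin{equation}\label{e:sub}
0\le v_n\le1,\qquad v_n\downarrow v,\qquad\cM v_n\ge-C_1,\quad\text{where }C_1:=2(1+\|\cB\|).
\end{equation}

\emph{An energy bound.} Let $\alpha=\alpha_{j_1}$, and let $f$ be bounded with $0\le f\le\lambda^{-1}|\nabla v_n|^2$. By Lemma \ref{L:max}(ii),
\[
(\alpha-\cM)(v_n^2+R_\alpha f)\le\alpha+2C_1\quad\text{in }\R^d .
\]
Lemma \ref{L:local}(i) with $\ell\to\infty$ gives $R_\alpha f\le C'$. Therefore $R_\alpha(|\nabla v_n|^2)\le C'$. For $j>j_1$, the resolvent equation yields
\[
R_{\alpha_{j-1}}-R_{\alpha_j}=\sum_{l\ge1}(3\alpha_j/4)^lR_{\alpha_j}^{l+1}\ge(3/4)^{N-1}r_j^2\,\Pi_j .
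\]
Sum over $j$, use Proposition \ref{P:res}(iv), and let $n\to\infty$. By weak lower semicontinuity,
\begin{equation}\label{e:energy}
\sum_{j>j_1}r_j^{2-d}\int_{B(x,r_j)}|\nabla v|^2\le C' .
\end{equation}

\emph{A lower bound for averages.} By \eqref{e:tele} and \eqref{e:sub}, $\Pi_jv(x)\ge\eta-NC_1r_j^2$. By Proposition \ref{P:res}(ii), for every $L\ge1$,
\[
\Pi_jv(x)\le Cr_j^{-d}\int_{B(x,Lr_j)}v+CL^{-2}.
\]
Take $L$ to be a large power of $2$, depending on $\eta$. We find $j_\eta>j_1$ and $c_\eta>0$, independent of $x$ and $\eps$, such that the mean $\bar v_j$ of $v$ over $B(x,r_j)$ is at least $c_\eta$ for all $j\ge j_\eta$.

\emph{Conclusion.} Let $j\ge j_\eta$ and $r_j\ge4|x-\xi|$. Take a cutoff function $\chi$ that is supported in $B(x,r_j)$, equals $1$ near $\overline{B(x,r_j/2)}$ and satisfies $|\nabla\chi|\le C/r_j$. Then $\chi(1-v/\bar v_j)$ is a competitor for the capacity in \eqref{e:Wiener}. By Poincar\'e's inequality,
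\[
\omega_j\le Cc_\eta^{-2}\,r_j^{2-d}\int_{B(x,r_j)}|\nabla v|^2 .
\]
By \eqref{e:energy}, the sum of $\omega_j$ over these $j$ is at most $C'c_\eta^{-2}$. Since the full series diverges, $|x-\xi|$ is bounded below by a positive number that does not depend on $\eps$.
\end{proof}

Here is our second main theorem.

\begin{thm}\label{T:main2}
Assume \eqref{e:J}. Let $D$ be a bounded open set that is regular for the Laplacian, and let $\varphi\in C_b(D^c)$. For each $0\le\eps<r_{j_1}$, the function
\[
u_\eps(x):=\E_x\big[\varphi(X^\eps_{\tau_D})\big]
\]
is continuous on $\R^d$ and is the unique weak solution of $\cL_\eps u=0$ in $D$ with $u=\varphi$ on $D^c$. If $\ell\in(0,1]$ and $x,y$ are at distance at least $\ell$ from $D^c$, then
\begin{equation}\label{e:int}
|u_\eps(x)-u_\eps(y)|\le C'(|x-y|/\ell)^{\gamma/2}\|\varphi\|_\infty .
\end{equation}
Moreover, $u_\eps\to u_0$ uniformly on $\R^d$ as $\eps\to0$.
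\end{thm}

\begin{proof}
(i) \emph{Continuity.} The strong Markov property gives $u_\eps(x)=\E_xu_\eps(X_{t\wedge\tau_D})$. By Lemma \ref{L:exit}, $|u_\eps-P_tu_\eps|\le C'\|\varphi\|_\infty\sqrt t/\ell$ at $x$ and at $y$. We may assume $|x-y|\le\ell$. Then \eqref{e:Nash} with $t=\ell|x-y|$ proves \eqref{e:int}.

For $\xi\in\partial D$ and $x\in D\cap B(\xi,\ell)$, we have
\[
\PP_x(|X_{\tau_D}-\xi|>2\ell)\le\PP_x(\tau_D>t)+\PP_x(\tau_{B(x,\ell)}\le t).
\]
By Lemmas \ref{L:exit} and \ref{L:bdry}, $u_\eps(x)\to\varphi(\xi)$ as $x\to\xi$, uniformly in $\eps$. So the family $\{u_\eps\}$ is equicontinuous at every point of $\R^d$.

(ii) \emph{Existence.} Fix $\eps$ and write $u=u_\eps$. Let $V\Subset D$ be open, and let $q=n1_{\overline V^c}$. Put
\[
Y_t:=\int_t^\infty(qu)(X_s)\exp\Big(-\int_t^sq(X_r)\,dr\Big)ds,\qquad v_n(x):=\E_xY_0 .
\]
Then $|v_n|\le\|\varphi\|_\infty$, and $dY_t/dt=q(X_t)(Y_t-u(X_t))$ for a.e.\ $t$. Integrate the derivative of $e^{-t}Y_t$ and use the Markov property. This gives $v_n=G_1(v_n+q(u-v_n))$. Therefore $v_n\in\cD$ and $\cL v_n=0$ in $V$.

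Let $\sigma\le\tau_D$ be the first entrance time of $X$ into the open set $\overline V^c$. By right continuity, $X$ spends a positive amount of time in $\overline V^c$ during every interval $(\sigma,\sigma+s)$. Hence $Y_0\to u(X_\sigma)$ as $n\to\infty$, and so $v_n(x)\to\E_xu(X_\sigma)=u(x)$ for every $x$. The two parts of Lemma \ref{L:stab} show that $u\in\cD(V)$ and $\cL u=0$ in $V$. Since $V$ is arbitrary, $u$ is a weak solution in $D$.

(iii) \emph{Uniqueness.} Let $u$ be any weak solution with $u=\varphi$ on $D^c$. Take open sets $V_n\Subset D$ that increase to $D$. By \eqref{e:Dynkin}, $u(x)=\E_xu(X_{\tau_{V_n}})$. By quasi-left continuity, $X_{\tau_{V_n}}\to X_{\tau_D}$ almost surely. Since $u\in C_b(\R^d)$, we get $u(x)=\E_x\varphi(X_{\tau_D})$.

(iv) \emph{Convergence.} By (i) and the Arzel\`a--Ascoli theorem on $\overline D$, every sequence $\eps_n\to0$ has a subsequence along which $u_{\eps_n}$ converges uniformly on $\R^d$. By Lemma \ref{L:stab}, the limit is a weak solution of $\cL u=0$ in $D$. By (iii), it equals $u_0$.
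\end{proof}

\section{Failure of the L\'evy--It\^o compensator}\label{S:5}

The kernel in the next theorem is even in $z$. So the classical compensator \eqref{e:LI} vanishes, and the operators $\cG_n$ below are the classical truncations.

\begin{thm}\label{T:counter}
Let $1<\sigma<2$ and $0<\theta<\sigma-1$. There are a $\theta$-H\"older function $a:\R\to[2/3,2]$, a Borel function $k$ with $1\le k(x,z)=k(x,-z)\le3$, and numbers $\rho_n\downarrow0$ such that the processes $Y^n$ generated by
\[
\cG_nu(x):=\tfrac12\dv\big(a(x_1)\nabla u\big)(x)+\int_{\rho_n<|z|\le1}\big(u(x+z)-u(x)\big)\frac{k(x,z)}{|z|^{d+\sigma}}\,dz
\]
have the following properties.
\begin{enumerate}
\item[\rm(i)] For every starting point and every $t>0$, the first coordinate of $Y_t^n$ tends to $+\infty$ in probability.
\item[\rm(ii)] Let $D=B(0,1)$ and $\varphi\in C_b(D^c)$. At each $x=(x_1,x')\in D$, the solutions of the Dirichlet problems for $\cG_n$ converge to $\varphi(\sqrt{1-|x'|^2},\,x')$. In general this limit does not take the prescribed boundary values where $x_1<0$.
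\end{enumerate}
\end{thm}

\begin{proof}
In this proof, $O(\cdot)$ and $o(\cdot)$ refer to $n\to\infty$ and are uniform in $x$. Let $\rho_n=2^{-n^2}$ for $n\ge1$, and choose $c_0$ with $c_0\sum_n\rho_n^\theta=1/2$. Set
\[
s(t):=t+c_0\sum_{n\ge1}\rho_n^{1+\theta}\sin(t/\rho_n),\qquad a:=1/s' .
\]
The lacunary series $s'$ is $\theta$-H\"older and takes values in $[1/2,3/2]$. Regarded as a function of $x_1$, the function $s$ satisfies $\cA s=0$, where $A=a(x_1)I$. Put
\[
k(x,z):=2-\sin(x_1/\rho_n)\quad\text{if }\rho_n<|z|\le2\rho_n\text{ for some }n,
\]
and $k:=2$ otherwise. Let $S_n$ be the integral part of $\cG_n$, and let $M_n:=\rho_n^{1+\theta-\sigma}\to\infty$.

Since $k$ is even in $z$,
\[
S_ns(x)=-c_0\sum_j\rho_j^{1+\theta}\sin\frac{x_1}{\rho_j}\int_{\rho_n<|z|\le1}\Big(1-\cos\frac{z_1}{\rho_j}\Big)\frac{k(x,z)}{|z|^{d+\sigma}}\,dz .
\]
The $j$th integral is $O(\rho_j^{-\sigma}\wedge\rho_n^{-\sigma})$, so the terms with $j\ne n$ add up to $o(M_n)$. The $n$th integral equals $\rho_n^{-\sigma}(c_1-c_2\sin(x_1/\rho_n)+o(1))$, where
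\[
c_1:=2\int_{|z|>1}\frac{1-\cos z_1}{|z|^{d+\sigma}}\,dz,\qquad c_2:=\int_{1<|z|\le2}\frac{1-\cos z_1}{|z|^{d+\sigma}}\,dz .
\]
Hence $S_ns=M_n(g(x_1/\rho_n)+o(1))$, where $g(t):=c_0(c_2\sin^2t-c_1\sin t)$. The mean of $g$ is $\bar g=c_0c_2/2>0$.

Let $F$ be a periodic primitive of $\bar g-g$, and define a corrector by
\[
\chi_n(t):=2M_n\rho_n\int_0^t\frac{F(r/\rho_n)}{a(r)}\,dr .
\]
Then $\cA\chi_n=M_n(\bar g-g(x_1/\rho_n))$ and $\|\chi_n'\|_\infty=O(M_n\rho_n)=o(1)$. Consequently $S_n\chi_n=O(M_n\rho_n^{2-\sigma})=o(M_n)$. For large $n$, the function $v_n:=s+\chi_n$ therefore satisfies
\[
\tfrac14\le v_n'\le2,\qquad\cG_nv_n=M_n(\bar g+o(1)),\qquad\cG_n(v_n^2)-2v_n\cG_nv_n=O(1).
\]
The last bound holds because $v_n$ is uniformly Lipschitz and $\sigma<2$.

Formula \eqref{e:Dynkin} applies to $\cG_n$, as one sees by taking $J_2=0$ and $r_{j_0}\le\rho_n$. The jumps are bounded, so we can use it for $v_n$ and $v_n^2$ after cutting them off far away. It follows that
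\[
v_n(Y_t^n)=v_n(x)+M_nt\,(\bar g+o(1))+Z^n_t ,
\]
where $Z^n$ is a martingale with $\E(Z_t^n)^2=O(t)$. This proves (i).

For the same reason, the other coordinates of $Y^n$ are martingales with variance $O(t)$. By Doob's inequality, $Y^n_{t/M_n}$ converges in probability, locally uniformly in $t$, to the path $(s^{-1}(s(x_1)+\bar gt),\,x')$. This path leaves both $D$ and $\overline D$ at the point $(\sqrt{1-|x'|^2},x')$. Now (ii) follows from Theorem \ref{T:main2}.
\end{proof}

The H\"older exponent in this example cannot be raised above $\sigma-1$. If $A$ is $\theta$-H\"older with $\sigma-1<\theta<1$, Schauder's estimates show that the resolvent of $\cA$ maps $L^\infty$ into $C^{1+\theta}$. On that space the classical compensated integral converges absolutely, and the truncated resolvents converge by a Neumann series. With the compensator \eqref{e:explicit}, Theorems \ref{T:main1} and \ref{T:main2} apply to the kernel of Theorem \ref{T:counter} for every measurable uniformly elliptic $A$.

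\begin{thebibliography}{99}
\small

\bibitem{Ar} D.~G. Aronson, Non-negative solutions of linear parabolic equations. \emph{Ann. Scuola Norm. Sup. Pisa} {\bf 22} (1968), 607--694.

\bibitem{Au} P. Auscher, Regularity theorems and heat kernel for elliptic operators. \emph{J. London Math. Soc.} {\bf 54} (1996), 284--296.

\bibitem{Ba} R.~F. Bass, Stochastic differential equations with jumps. \emph{Probab. Surveys} {\bf 1} (2004), 1--19.

\bibitem{CHXZ} Z.-Q. Chen, E. Hu, L. Xie and X. Zhang, Heat kernels for non-symmetric diffusion operators with jumps. \emph{J. Differential Equations} {\bf 263} (2017), 6576--6634.

\bibitem{CK} Z.-Q. Chen and T. Kumagai, A priori H\"older estimate, parabolic Harnack principle and heat kernel estimates for diffusions with jumps. \emph{Rev. Mat. Iberoam.} {\bf 26} (2010), 551--589.

\bibitem{CP} Z.-Q. Chen and J. Peng, Dirichlet problem for diffusions with jumps. arXiv preprint, January 2025.

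\bibitem{CW} Z.-Q. Chen and J.-M. Wang, Boundary Harnack principle for diffusion with jumps on metric measure spaces. arXiv:2608.13976.

\bibitem{CZ} Z.-Q. Chen and Z. Zhao, Diffusion processes and second order elliptic operators with singular coefficients for lower order terms. \emph{Math. Ann.} {\bf 302} (1995), 323--357.

\bibitem{Da} E.~B. Davies, \emph{Heat Kernels and Spectral Theory}. Cambridge Univ. Press, 1989.

\bibitem{DK} J.-D. Deuschel and T. Kumagai, Markov chain approximations to nonsymmetric diffusions with bounded coefficients. \emph{Comm. Pure Appl. Math.} {\bf 66} (2013), 821--866.

\bibitem{Fo} M. Foondun, Heat kernel estimates and Harnack inequalities for some Dirichlet forms with non-local part. \emph{Electron. J. Probab.} {\bf 14} (2009), 314--340.

\bibitem{Gi} M. Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}. Princeton Univ. Press, 1983.

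\bibitem{GT} D. Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed. Springer, 1983.

\bibitem{GL} K. Gustafson and G. Lumer, Multiplicative perturbation of semigroup generators. \emph{Pacific J. Math.} {\bf 41} (1972), 731--742.

\bibitem{Ka} S. Kakutani, Two-dimensional Brownian motion and harmonic functions. \emph{Proc. Imp. Acad. Tokyo} {\bf 20} (1944), 706--714.

\bibitem{Kal} O. Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed. Springer, 2002.

\bibitem{KM} T. Kilpel\"ainen and J. Mal\'y, The Wiener test and potential estimates for quasilinear elliptic equations. \emph{Acta Math.} {\bf 172} (1994), 137--161.

\bibitem{Ko} T. Komatsu, Markov processes associated with certain integro-differential operators. \emph{Osaka J. Math.} {\bf 10} (1973), 271--303.

\bibitem{LSW} W. Littman, G. Stampacchia and H.~F. Weinberger, Regular points for elliptic equations with discontinuous coefficients. \emph{Ann. Scuola Norm. Sup. Pisa} {\bf 17} (1963), 43--77.

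\bibitem{Lu} A. Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}. Birkh\"auser, 1995.

\bibitem{Ma} P. Mathieu, Carne--Varopoulos bounds for centered random walks. \emph{Ann. Probab.} {\bf 34} (2006), 987--1011.

\bibitem{St} D.~W. Stroock, Diffusion processes associated with L\'evy generators. \emph{Z. Wahrsch. Verw. Gebiete} {\bf 32} (1975), 209--244.

\bibitem{Su} W. Sun, The complement value problem for non-local operators. arXiv preprint.

\bibitem{Ue} T. Uemura, On multidimensional diffusion processes with jumps. \emph{Osaka J. Math.} {\bf 51} (2014), 969--992.

\end{thebibliography}

\end{document}
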